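\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, ytableau}
\usepackage[margin=1.1in]{geometry}
\ytableausetup{boxsize=1.15em,centertableaux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\INC}{\mathtt{INC}}
\newcommand{\LIS}{\mathtt{LIS}}
\newcommand{\sw}{\mathtt{switch}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the jeu de taquin rule for $K$-theoretic Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of [Thomas-Yong '09]:
$K$-rectification to a superstandard tableau does not depend on the
rectification order, and it computes the $K$-theory Schubert structure
constants of Grassmannians. The key step is a direct comparison of a tableau
with the result of one complete slide. It replaces both the original
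switch-by-switch induction and the $K$-Knuth theory of [Buch-Samuel '16].
The only result we import is the Pieri rule of [Lenart '00].
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of Thomas and Yong's
\emph{jeu de taquin} rule \cite{TY} for the $K$-theory of Grassmannians,
including the confluence theorem on which the rule depends.

Write $K(X)$ for the {\bf Grothendieck ring} of $X=Gr(k,\mathbb{C}^n)$. It is
a free $\mathbb{Z}$-module on the Schubert classes $[\cO_{X_\lambda}]$, where
$\lambda$ runs over the Young shapes in the rectangle $\Lambda=k\times(n-k)$,
and $[\cO_{X_\emptyset}]=1$. The {\bf structure constant}
$C_{\lambda,\mu}^{\nu}$ is the coefficient of $[\cO_{X_\nu}]$ in
$[\cO_{X_\lambda}]\cdot[\cO_{X_\mu}]$. All shapes below lie in $\Lambda$, and
rows are numbered from the top.

\subsection{Main definitions and results}
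We first recall the constructions of \cite{TY}. A filling of a skew shape by
letters of a totally ordered alphabet is {\bf increasing} if its rows and
columns strictly increase. The increasing fillings of $\nu/\lambda$ by positive
integers are the {\bf increasing tableaux}; they form the set
$\INC(\nu/\lambda)$.

Given a filling and two letters $a,b$, split the boxes holding $a$ or $b$ into
edge-connected components. The operation $\sw_{a,b}$ exchanges $a$ and $b$ on
every component with more than one box. (Whenever we use it, the components are
the alternating ribbons of \cite{TY}.) To perform a $K\mathtt{jdt}$
{\bf slide} on $T\in\INC(\nu/\lambda)$ with labels at most $q$, put $\bullet$
in any set of maximally southeast boxes of $\lambda$, apply
\[\sw_{\bullet,1},\ \sw_{\bullet,2},\ \ldots,\ \sw_{\bullet,q}\]
in turn, and erase the $\bullet$'s. Sliding until the inner shape is empty
produces a {\bf $K$-rectification} of $T$, which may depend on the choices
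made. Let $\sim$ be the equivalence relation generated by slides.

A {\bf chain} in $T$ is a sequence of boxes with strictly increasing labels,
each in a row weakly above the previous one. Equivalently, it is a strictly
increasing subsequence of the row reading word. For an interval $I$ of
integers, let $\LIS_I(T)$ be the greatest length of a chain with labels in $I$.

The {\bf superstandard tableau} $S_\mu$ numbers the boxes of $\mu$ by
$1,2,\ldots,|\mu|$, row after row from the top. Let $B_i$ be the set of labels
in its $i$th row, and let $m_i=\min B_i$.

\begin{Theorem}\label{thm:rect}
For $T\in\INC(\nu/\lambda)$ and a shape $\mu$, the following are equivalent:
\begin{itemize}
\item[(a)] some $K$-rectification of $T$ is $S_\mu$;
\item[(b)] every $K$-rectification of $T$ is $S_\mu$;
\item[(c)] $T\sim S_\mu$;
\item[(d)] $T$ has these three properties:
\begin{itemize}
\item[(R1)] its set of labels is $\{1,\ldots,|\mu|\}$;
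\item[(R2)] if $j$ and $j+1$ belong to the same $B_i$, then every $j+1$ is in
a column strictly to the right of every $j$;
\item[(R3)] $\LIS_{[m_i,|\mu|]}(T)\leq\mu_i$ for every row $i$ of $\mu$.
\end{itemize}
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:rule}
The number of $T\in\INC(\nu/\lambda)$ that $K$-rectify to $S_\mu$ is
$(-1)^{|\nu|-|\lambda|-|\mu|}C_{\lambda,\mu}^{\nu}$.
\end{Theorem}

The implication (a)$\Rightarrow$(b) and Theorem~\ref{thm:rule} are the main
theorems of \cite{TY}.

\begin{Example}
Let $\lambda=(1)$, $\mu=(2,1)$ and $\nu=(3,2)$. The tableaux satisfying (R1)
and (R2) are
\[\begin{ytableau}\none&1&2\\1&3\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau}\none&2&3\\1&3\end{ytableau}\,.\]
The second contains the chain $1,2,3$ and so violates (R3). The first satisfies
(R3), whence $C_{\lambda,\mu}^{\nu}=-1$.
\end{Example}

Let us compare with earlier work. Buch \cite{Buch} found the first rule for
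$C_{\lambda,\mu}^{\nu}$, and Ikeda and Shimazaki \cite{IS} gave a short proof
of it. That rule counts set-valued tableaux and involves no slides. For the
theorems above, the main difficulty is to show that slides preserve $\LIS$. We
know of two earlier proofs of this fact.
\begin{itemize}
\item Thomas and Yong \cite[Theorem~6.1]{TY} follow a chain through the
individual switches. A $\bullet$ can enter the chain, and controlling it takes
a three-part inductive hypothesis, an auxiliary lemma and five cases. Their
proof of the rule uses three further inductions for the Pieri case.
\item Buch and Samuel \cite[Sections~5--6]{BS} introduce \emph{resolutions} of
tableaux containing $\bullet$'s, reading words of resolutions, and
\emph{$K$-Knuth equivalence}, and prove that slides preserve $K$-Knuth classes.
This theory gives much more than is needed here. Pechenik and Yong \cite{PY}
also rely on it to match the tableaux of Theorem~\ref{thm:rule} with those of
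Buch's rule.
\end{itemize}

Our contribution is a direct proof of this invariance (Lemma~\ref{lem:LIS}),
with no induction and no relations on words. Its one move, raising the tail of
a chain by a row, is case (v) of Thomas and Yong's argument. The new point is
that this move suffices if it is made after the slide is complete, because then
no $\bullet$ can enter the chain. Applied to the transpose and to two-letter
intervals, the same lemma also disposes of the Pieri case.

The other ingredients are known, and we include their proofs. The deduction of
a Littlewood-Richardson rule from a Pieri rule follows \cite{KTW,BKT,TY}.
Infusion is from \cite{TY}; we treat it by commuting switches, in the manner of
\cite{BSS,BS}. Increasing and decreasing subsequences on intervals are used to
constrain straight tableaux in \cite{BS,Gaetz}. Conditions (R1) and (R2)
describe the \emph{$\mu$-Pieri-filled} tableaux of \cite{PY}, where a ballot
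condition plays the role of (R3).

\subsection{Organization of this paper}
Section~2 contains the formal properties of switches. Section~3 deduces
Theorem~\ref{thm:rule} from Theorem~\ref{thm:rect}. Section~4, which uses only
Lemma~\ref{lem:switch}, proves the key lemma and Theorem~\ref{thm:rect}.

\section{Switching and infusion}

It is helpful to regard a switch as changing the order of the alphabet.

\begin{Lemma}\label{lem:switch}
Switches are involutions, and switches on disjoint pairs of letters commute.
Suppose $F$ is increasing for an order in which $a$ and $b$ are consecutive.
Then $\sw_{a,b}(F)$ uses the same letters as $F$, and is increasing for the
order with $a$ and $b$ exchanged.
\end{Lemma}

\begin{proof}
The first sentence holds because $\sw_{a,b}$ involves only the boxes holding
$a$ or $b$, and preserves this set of boxes. In $F$, a component with more than
one box contains both letters, so no letter appears or disappears. Now take two
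adjacent boxes. If they hold $a$ and $b$, then their letters are exchanged, just
as in the order. Otherwise one of them holds a third letter, and this letter
compares with $a$ as it does with $b$.
\end{proof}

A slide therefore carries $\bullet$ from the bottom of the order to the top,
through increasing fillings of a fixed skew shape. Its result is an increasing
tableau with the same set of labels, and the same switches in the opposite
order undo it.

\begin{Lemma}\label{lem:infusion}
Fix $\lambda\subseteq\nu$. Let $P_{p,q}$ be the set of pairs
$(T,U)\in\INC(\sigma/\lambda)\times\INC(\nu/\sigma)$, with $\sigma$ arbitrary,
whose labels are at most $p$ and at most $q$ respectively. There is a bijection
$P_{p,q}\to P_{q,p}$, $(T,U)\mapsto(U',T')$, such that $T'\sim T$ and
$U'\sim U$.
\end{Lemma}

\begin{proof}
After underlining the labels of $T$, a pair in $P_{p,q}$ is the same as a
filling of $\nu/\lambda$ that is increasing for
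$\underline 1<\cdots<\underline p<1<\cdots<q$. For $i=p,\ldots,1$ in turn, apply
$\sw_{\underline i,1},\ldots,\sw_{\underline i,q}$. By Lemma~\ref{lem:switch}
this is a bijection onto the fillings that are increasing for
$1<\cdots<q<\underline 1<\cdots<\underline p$, that is, onto $P_{q,p}$. Each
round is a slide of the plain letters, with $\underline i$ as $\bullet$. Hence
$U'\sim U$.

Alternatively, for $j=1,\ldots,q$ in turn, apply
$\sw_{\underline p,j},\ldots,\sw_{\underline 1,j}$. Any two switches that share
a letter occur in the same order as before, so this is the same map. Now each
round undoes a slide of the underlined letters, with $j$ as $\bullet$. Hence
$T'\sim T$.
\end{proof}

\section{Proof of the $K\mathtt{jdt}$ rule}

In this section we assume Theorem~\ref{thm:rect}. Put
$e_\lambda=(-1)^{|\lambda|}[\cO_{X_\lambda}]$, so that
$(-1)^{|\nu|-|\lambda|-|\mu|}C_{\lambda,\mu}^{\nu}$ is the coefficient of
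$e_\nu$ in $e_\lambda e_\mu$. As in \cite{TY}, the link to geometry is Lenart's
Pieri rule.

\begin{Theorem}[\cite{Lenart}]\label{thm:pieri}
For $1\leq t\leq n-k$,
\[e_\lambda\, e_{(t)}=\sum_\nu\binom{r(\nu/\lambda)-1}{|\nu/\lambda|-t}e_\nu .\]
Here $\nu\subseteq\Lambda$ is such that $\nu/\lambda$ is a horizontal strip
(at most one box per column) with at least $t$ boxes, and $r(\nu/\lambda)$
counts its nonempty rows.
\end{Theorem}

It follows that the $e_{(t)}$ generate the ring $K(X)$. Otherwise, among the
$\lambda$ with $e_\lambda$ outside the subring they generate, choose one with
the fewest rows, say $\ell\geq1$, and subject to that the lexicographically
largest. By Theorem~\ref{thm:pieri},
$e_{(\lambda_1,\ldots,\lambda_{\ell-1})}e_{(\lambda_\ell)}-e_\lambda$ is an
integer combination of classes $e_\nu$, where $\nu$ has at most $\ell$ rows and
is lexicographically larger than $\lambda$. This puts $e_\lambda$ in the
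subring, a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Define $\mathbb{Z}$-linear operators $L_\mu$ on $K(X)$ by
\[L_\mu(e_\lambda)=\sum_\nu\#\{T\in\INC(\nu/\lambda):T\sim S_\mu\}\;e_\nu .\]
By Theorem~\ref{thm:rect}, we must show that $L_\mu$ is multiplication by
$e_\mu$. That theorem also shows that $S_\mu$ is the only tableau of straight
shape in its class, so $L_\mu(1)=e_\mu$.

\smallskip\noindent\emph{Commutativity:}
The coefficient of $e_\nu$ in $L_\rho L_\mu(e_\lambda)$ counts the pairs
$(T,U)\in P_{|\mu|,|\rho|}$ with $T\sim S_\mu$ and $U\sim S_\rho$. Thus
$L_\rho L_\mu=L_\mu L_\rho$ by Lemma~\ref{lem:infusion}.

\smallskip\noindent\emph{The Pieri case:}
For $\mu=(t)$, condition (R3) follows from (R1). Conditions (R1) and (R2) say
that $\nu/\lambda$ is a horizontal strip whose labels, read from left to right,
go from $1$ to $t$ in steps of $0$ or $1$. Exactly $|\nu/\lambda|-t$ steps are
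$0$. The filling is increasing precisely when these are among the
$r(\nu/\lambda)-1$ steps that change rows. By Theorem~\ref{thm:pieri},
$L_{(t)}$ is multiplication by $e_{(t)}$.

\smallskip
So $L_\mu$ commutes with multiplication by each generator $e_{(t)}$, and hence
with multiplication by any $f\in K(X)$. Therefore
$L_\mu(f)=fL_\mu(1)=fe_\mu$.
\end{proof}

\section{Proof of the $K\mathtt{rect}$ theorem}

We now come to the key step.

\begin{Lemma}\label{lem:LIS}
If a slide takes $T$ to $T'$, then $\LIS_I(T')=\LIS_I(T)$ for every
interval~$I$.
\end{Lemma}

\begin{proof}
Let $D$ be the skew shape occupied by $T$ and the $\bullet$'s. Write
$x^\uparrow$ for the box directly above $x$. If $T(x)=a$, then:
\begin{itemize}
\item[(S1)] $a$ occurs in $T'$ either in the row of $x$ or at $x^\uparrow$;
\item[(S2)] if $x^\uparrow\in D$, then $x^\uparrow$ is a box of $T'$ and
$T'(x^\uparrow)\leq a$.
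\end{itemize}
Both follow from Lemma~\ref{lem:switch}. Just before $\sw_{\bullet,a}$, the box
$x$ holds $a$ and $\bullet<a$. So $x$ either keeps its $a$ or passes it to a
neighbor on the left or above. Just after this switch, $x$ holds $a$ or
$\bullet$ and the order begins $1<\cdots<a<\bullet$. So $x^\uparrow$, if it is
in $D$, holds one of $1,\ldots,a$. No later switch moves these letters.

Take a chain in $T$. Let $x_1,\ldots,x_p$ be its boxes in some row $r$, with
labels $a_1<\cdots<a_p$. We claim that rows $r$ and $r-1$ of $T'$ contain a
chain of length $p$ with labels in $[a_1,a_p]$. This is clear if every $a_j$
occurs in row $r$ of $T'$. Otherwise let $a_s$ be the first that does not. Then
$T'(x_s^\uparrow)=a_s$ by (S1). For $j>s$, the box $x_j^\uparrow$ is to the
right of $x_s^\uparrow\in D$ and above $x_j\in D$, so it lies in the skew shape
$D$. By (S2), and because rows of $T'$ increase,
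\[a_s=T'(x_s^\uparrow)<\cdots<T'(x_p^\uparrow)\leq a_p .\]
The labels $a_1,\ldots,a_{s-1}$ in row $r$ of $T'$, followed by
$x_s^\uparrow,\ldots,x_p^\uparrow$, form the chain claimed.

Do this for each row that the original chain meets, from the bottom up. The
ranges $[a_1,a_p]$ are disjoint and increase. The piece coming from row $r$ ends
in row $r$ or $r-1$, and the next piece starts in row $r-1$ or above. So the
pieces join into a chain of $T'$, and $\LIS_I(T')\geq\LIS_I(T)$.

For the opposite inequality, rotate $\Lambda$ by $180^\circ$ and reverse the
order of the labels. Chains, read backwards, remain chains, and the switches
that undo our slide become a slide from $T'$ to $T$.
\end{proof}

\begin{Example}
The labels of a chain may change. In the slide
\[\begin{ytableau}\bullet&1&3\\ \underline1&\underline2&\underline4\end{ytableau}
\ \longmapsto\
\begin{ytableau}\underline1&\underline2&\underline3\\2&4&\bullet\end{ytableau}\]
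the $1$ leaves the second row, so the whole underlined chain is raised. The
result has no chain with labels $1,2,4$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Each of (R1)--(R3) is constant on $\sim$-classes. For (R1) this is
Lemma~\ref{lem:switch}, and for (R3) it is Lemma~\ref{lem:LIS}. Condition (R2)
fails at $j$ exactly when the transpose of $T$ has $\LIS_{[j,j+1]}=2$. Slides
commute with transposition, so Lemma~\ref{lem:LIS} covers (R2) as well.

The tableau $S_\mu$ satisfies (R1) and (R2). It satisfies (R3) because each of
its chains stays in one row. Conversely, let $V$ be a tableau of straight shape
satisfying (R1)--(R3). We show that $V=S_\mu$. Suppose inductively that the
first $i-1$ rows of $V$ agree with $S_\mu$ and that all other labels are at
least $m_i$. By (R1) and (R2), no column contains two labels from $B_i$. A label
from $B_i$ below row $i$ would have another directly above it, so these labels
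occur only in row $i$. All $\mu_i$ of them occur, by (R1). Row $i$ is a chain,
so by (R3) it contains nothing else. This completes the induction.

Thus (c)$\Rightarrow$(d), since $S_\mu$ satisfies (d). Also
(d)$\Rightarrow$(b), since every $K$-rectification of $T$ inherits (d) and has
straight shape. Finally, (b)$\Rightarrow$(a)$\Rightarrow$(c) is immediate.
\end{proof}

\end{document}
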